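\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathbb L}
\newcommand{\T}{\mathcal T}
\newcommand{\hT}{\widehat{\mathcal T}}
\newcommand{\fT}{\mathcal T^{\mathrm{fr}}}
\newcommand{\V}{\mathcal V}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\A}{\mathcal A}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\begin{document}

\title[Milnor invariants without indeterminacy]{Milnor invariants without indeterminacy\\ and closures of pure braids}
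\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Milnor numbers of a string link are usually not invariants of its closure. We study those polynomials in Milnor numbers that are. They form the algebra of rational finite type concordance invariants of links. For $m$-component links, we invert the linking numbers with one component and describe the result by conjugation-invariant polynomials on the Lie algebra of trivalent trees with $m-1$ labels. We then compute the exact number of algebraically independent invariants of each length, for every $m$. Finally we show that every such invariant is determined by its values on closed pure braids, although pure braids account for an exponentially small share of the Milnor numbers of string links.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study the algebra $\V_m$ of $\Q$-valued finite type concordance invariants of ordered, oriented $m$-component links in $S^3$. The corresponding algebra for string links is well understood. Habegger and Masbaum \cite{HM} showed that it is generated by Milnor numbers and described it by trivalent trees. The number of independent Milnor numbers of length $n+1$, for $n\ge2$, is Orr's number \cite{Orr}
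\begin{equation}\label{eq:orr}
M_n(m)=mN_n(m)-N_{n+1}(m),\qquad N_n(m)=\frac1n\sum_{d\mid n}\mu(n/d)\,m^d .
\end{equation}
Komendarczyk, Koytcheff, and Voli\'c \cite{KKV} studied the trees that come from pure braids in all dimensions, related them to Milnor invariants of Brunnian links, and compared their number with \eqref{eq:orr}.

For closed links, \eqref{eq:orr} counts only the first nonvanishing invariants. The later ones have an indeterminacy \cite{Milnor}, which Habegger and Lin \cite{HL90,HL98} explained by a group action on string links; see also \cite{HMe}. The algebra $\V_m$ consists of the polynomials in Milnor numbers for which the indeterminacy cancels. Mellor and Thurston \cite{MT} showed that it contains more than polynomials in linking numbers when $m\ge9$, and Lin \cite{Lin} wrote down an example with $m=6$. Their invariants are invariants of link homotopy. Here we find the counterpart of \eqref{eq:orr} for all of $\V_m$.

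There are three main results.
\begin{itemize}
\item[$(i)$] After the linking numbers with the last component are inverted, $\V_m$ is given by conjugation invariants of trees with $m-1$ labels (Theorem \ref{T:axis}).
\item[$(ii)$] We determine the number of algebraically independent elements of $\V_m$ of every length (Theorem \ref{T:count}).
\item[$(iii)$] An element of $\V_m$ that vanishes on all closed pure braids is zero (Theorem \ref{T:braids}).
\end{itemize}
Part (i) is an algebraic analogue of presenting a link as a closed braid together with its axis. Part (ii) combines it with a computation of centralizers in the Lie algebra of trees. Part (iii) shows that the gap between braids and trees discussed in \cite[\S5.2]{KKV} disappears on passing to closed links.

Our results are rational, and they concern the tree part of the Kontsevich integral. They do not decide whether finite type invariants separate links, and for $m\ge3$ they give generators of $\V_m$ only after localization.

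\subsection{Overview of results}

Let $\V_m^n\subset\V_m$ consist of the invariants whose value on the closure $\hat\sigma$ of a string link $\sigma$ is a polynomial in the Milnor numbers of $\sigma$ of length at most $n+1$. These subalgebras exhaust $\V_m$. Write $s_{ij}$ for the linking numbers.

Let $\T_n(k)$ be the space of trivalent trees with $n+1$ leaves labeled by $1,\dots,k$, modulo the AS and IHX relations, omitting struts with equal labels. Its dimension is $M_n(k)$, where we set $M_1(k)=\binom k2$. These spaces form a graded Lie algebra $\T(k)$, recalled in Section \ref{S:trees}. Let $\CC_k^n$ be the algebra of polynomial functions on $\T(k)/\T_{>n}(k)$ that are invariant under the adjoint action.

\begin{thm}\label{T:axis}
For all $m\ge2$ and $n\ge1$ there is an isomorphism of algebras
\[
\V_m^n\bigl[s_{1m}^{-1},\dots,s_{m-1,m}^{-1}\bigr]\;\cong\;
\Q\bigl[s_{1m}^{\pm1},\dots,s_{m-1,m}^{\pm1}\bigr]\otimes\CC_{m-1}^n .
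\]
\end{thm}

The next result holds on an explicit open set of linking matrices, which is independent of $n$.

\begin{defin}\label{D:generic}
Let $m\ge4$. Call $(s_{ij})$ \emph{generic} if $s_{im}\ne0$ for all $i<m$ and the numbers $c_{ij}=s_{ij}/(s_{im}s_{jm})$ satisfy
\begin{gather}
c_{ij}\ne c_{il}\quad\text{for distinct }i,j,l<m,\label{eq:gen1}\\
(c_{i1}-c_{12})(c_{i2}-c_{23})(c_{i3}-c_{13})\ne(c_{i2}-c_{12})(c_{i3}-c_{23})(c_{i1}-c_{13})
\quad\text{for }4\le i<m.\label{eq:gen2}
\end{gather}
\end{defin}

Put $d_1(m)=\binom m2$. For $m\ge4$ and for $m=3$, respectively, put
\[
d_n(m)=\begin{cases}\binom{m-1}3-\binom{m-1}2+2,&n=2,\\ M_n(m-1)-M_{n-1}(m-1),&n\ge3,\end{cases}
\qquad
d_n(3)=\begin{cases}M_n(2),&2\le n\le6,\\ M_n(2)-M_{n-3}(2),&n\ge7.\end{cases}
\]

\begin{thm}\label{T:count}
Let $m\ge3$.
\begin{itemize}
\item[(a)] The field of fractions of $\V_m^n$ is purely transcendental over $\Q$, of degree $d_1(m)+\dots+d_n(m)$. This number equals
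\[
M_n(m-1)+m+1\qquad\text{if }m\ge4\text{ and }n\ge2,
\]
and it equals $M_n(2)+M_{n-1}(2)+M_{n-2}(2)+4$ if $m=3$ and $n\ge6$.
\item[(b)] Let $m\ge4$ and fix generic linking numbers. The restriction of $\V_m^n$ to the links with these linking numbers is a polynomial algebra, with $d_j(m)$ generators from $\V_m^j$ for each $2\le j\le n$.
\end{itemize}
\end{thm}

So for $m\ge4$ there are asymptotically $(m-1)^{n+1}/n^2$ independent invariants of length at most $n+1$, against $m^{n+1}/n^2$ Milnor numbers of string links of length $n+1$ alone. For $m\ge3$, the trees of degree $n$ that come from pure braids span a space of dimension asymptotic to $(m-1)^n/n$; see \cite[\S5.2]{KKV}. This is far too small for string links, but it is large enough for closed links.

\begin{thm}\label{T:braids}
For every $m$, a rational finite type concordance invariant of $m$-component links is determined by its values on the closures of pure braids on $m$ strands.
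\end{thm}

Theorem \ref{T:axis} also shows that the first nonvanishing Milnor invariants of Brunnian links with three or more components have no extension to elements of $\V_m$.

\begin{cor}\label{C:split}
Let $v\in\V_m$.
\begin{itemize}
\item[(a)] On links whose first $m-1$ components form a link with vanishing Milnor invariants, $v$ depends only on the linking numbers. In particular $v$ is constant on Brunnian links if $m\ge3$.
\item[(b)] If $m=3$, then $v$ is constant on all links with vanishing linking numbers.
\end{itemize}
\end{cor}

\subsection{Organization of the paper}
Section \ref{S:background} collects known facts about trees and the Kontsevich integral, and it identifies $\V_m$ with a ring of invariant polynomials. The rest of the paper is algebraic. Section \ref{S:axis} contains the proofs of Theorem \ref{T:axis} and Corollary \ref{C:split}. In Section \ref{S:count} we compute centralizers and prove Theorem \ref{T:count}. In Section \ref{S:braids} we prove Theorem \ref{T:braids}, using only Section \ref{S:background} and Lemma \ref{L:absorb}, and we close with examples.

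\section{Trees and the Kontsevich integral}\label{S:background}

Section \ref{S:trees} fixes notation for trees and the groups acting on them. Section \ref{S:kontsevich} states the topological results that we use. Everything is over $\Q$.

\subsection{Trees and tangential derivations}\label{S:trees}

Let $\LL_m$ be the free Lie algebra on $x_1,\dots,x_m$, and let $\LL_m^n$ be its part of length $n$. A hat denotes completion. Let $\fT(m)$ be spanned by symbols $\la a,b\ra$, bilinear in $a,b\in\LL_m$, subject to
\[
\la a,b\ra=\la b,a\ra,\qquad \la[a,b],c\ra=\la a,[b,c]\ra .
\]
This is the space of labeled trivalent trees modulo AS and IHX. A tree with $n+1$ leaves has \emph{degree} $n$. The subspace $\T(m)$ is spanned by the struts $t_{ij}=\la x_i,x_j\ra$ with $i\ne j$ and all trees of higher degree. We write $F_n$ for the part of degree $n$ of $F\in\hT(m)$. A tree of degree at least $2$ vanishes if all its leaves, with at most one exception, have the same label.

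Derivations of $\LL_m$ act on trees, and inner derivations act by zero. Let $\partial_iF\in\LL_m$ be the sum of the Lie words obtained by rooting $F$ at a leaf labeled $x_i$. For a derivation $X$,
\[
XF=\sum_i\la Xx_i,\partial_iF\ra .
\]
In particular $F\mapsto\la x_i,\partial_iF\ra$ multiplies a tree by its number of leaves labeled $x_i$, so $F$ is determined by the $\partial_iF$. We also use the exact sequence \cite{HM,Levine}
\begin{equation}\label{eq:exact}
0\longrightarrow\fT_n(m)\xrightarrow{\ (\partial_i)_i\ }(\LL_m^n)^m
\xrightarrow{\ a\,\mapsto\,\sum[a_i,x_i]\ }\LL_m^{n+1}\longrightarrow0 .
\end{equation}

For $a\in(\widehat\LL_m)^m$, let $X_a$ be the derivation with $X_ax_i=[a_i,x_i]$. Thus
\begin{equation}\label{eq:action}
X_aF=\sum_i\la a_i,[x_i,\partial_iF]\ra .
\end{equation}
These \emph{tangential} derivations form a pronilpotent Lie algebra \cite{AT}. Let $G_m$ be its exponential group. It acts linearly on $\hT(m)$ and does not change $F_1$. The following observation will be used twice. It holds because $g-1$ raises degree.
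\begin{equation}\label{eq:log}
\text{If $g=e^X\in G_m$ and $gF-F$ has degree $\ge j$, then $XF\equiv gF-F$ modulo degree $>j$.}
\end{equation}

For $E\in\hT(k)$, let $D_E=X_a$ with $a_i=\partial_iE$. By \eqref{eq:exact}, the $D_E$ are exactly the tangential derivations that kill $\Sigma=x_1+\dots+x_k$. Their exponentials form a subgroup $K_k\subset G_k$. Set
\[
\{E,F\}=D_EF=\sum_i\la\partial_iE,[x_i,\partial_iF]\ra=-\{F,E\}.
\]
This is Drinfeld's Lie bracket on trees \cite{Drinfeld}, and the action of $K_k$ on $\hT(k)$ is the adjoint action. The element $C=\sum_{i<j}t_{ij}$ is central, since $D_C=\ad_\Sigma$.

\subsection{Concordance invariants as invariant polynomials}\label{S:kontsevich}

Let $Z$ be the Kontsevich integral of framed string links and framed links. It takes values in the completed spaces $\A(\uparrow^m)$ and $\A(\bigcirc^m)$ of Jacobi diagrams. We identify $\A(\uparrow^m)$, by symmetrization, with the space of unitrivalent diagrams with legs labeled $x_1,\dots,x_m$. Linear functionals and polynomials will always involve finitely many degrees. We use the following known results.

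\begin{itemize}
\item[(Z1)] For links and for string links, the rational finite type invariants are the linear functionals of $Z$, and the values of $Z$ span every truncation by degree \cite{BN,LM96}.
\item[(Z2)] The diagrams containing a loop span an ideal of $\A(\uparrow^m)$. The quotient is the space $S(\fT(m))$ of forests, and the image of $Z(\sigma)$ in it is $\exp F(\sigma)$ for a series of trees $F(\sigma)$. The finite type concordance invariants of string links are exactly the polynomial functions of $F(\sigma)$. With the zero framing, $F(\sigma)\in\hT(m)$ and $F_1(\sigma)=\sum_{i<j}s_{ij}t_{ij}$. Moreover, $F_{\le n}(\sigma)$ and the Milnor numbers of length at most $n+1$ are polynomial functions of each other \cite{HM}.
\item[(Z3)] If $F(\tau)$ has no terms of degree less than $n$, then $F_{\le n}(\sigma\tau)=F_{\le n}(\sigma)+F_n(\tau)$. For zero-framed $\tau$, these elements $F_n(\tau)$ span $\T_n(m)$. If $F(\tau')$ has no terms of degree less than $n'$, then $F$ of the commutator of $\tau$ and $\tau'$ in the concordance group is $\pm\{F_n(\tau),F_{n'}(\tau')\}$ plus terms of higher degree \cite{HM}.
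\item[(Z4)] The closure map $\cl\colon\A(\uparrow^m)\to\A(\bigcirc^m)$ is onto, and its kernel is spanned by the \emph{link relations}. Such a relation is obtained from a diagram with one extra leg $*$ by summing the ways of attaching $*$ next to a leg labeled $x_i$, for a fixed $i$ \cite[\S5.2]{BGRT}. Also $Z(\hat\sigma)=\cl(\nu_mZ(\sigma))$, where $\nu_m$ is the $m$-fold cable of the integral of the unknot \cite{LM97}. Modulo loops, $\nu_m=1$.
\end{itemize}

Induction on $n$, using (Z3), shows that the points $F_{\le n}(\sigma)$ with given linking numbers are Zariski dense in the corresponding affine subspace of $\T_{\le n}(m)$. Hence the set of all points $F_{\le n}(\sigma)$ is Zariski dense in $\T_{\le n}(m)$. The next statement is a formal consequence of the results above; compare \cite{MT}.

\begin{prop}\label{P:dictionary}
The formula $v(\hat\sigma)=f(F(\sigma))$, for zero-framed $\sigma$, identifies $\V_m^n$ with the algebra of $G_m$-invariant polynomials $f$ on $\T_{\le n}(m)$.
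\end{prop}

\begin{proof}
A polynomial $f$ corresponds to a functional $w_f$ on forests by $w_f(\exp F)=f(F)$. Consider a link relation modulo loops. The tree containing $*$ is a Lie word $a$, and attaching $*$ to that same tree makes a loop. The remaining terms are the result of applying the tangential derivation $x_i\mapsto[a,x_i]$ to the rest of the forest. So $w_f$ kills the link relations if and only if $f$ is $G_m$-invariant.

Let $f$ be invariant, and extend it to be independent of the struts $\la x_i,x_i\ra$. By (Z4), $v$ is a well defined finite type invariant of links. A concordance can be split into a ribbon concordance and the reverse of one \cite{KSS}. So suppose that $L'$ is obtained from $L$ and a split unlink by fusion bands. Choose an arc that meets each component of $L$ once and misses the bands and the discs spanning the unlink. Removing a neighborhood of it presents $L$ and $L'$ as closures of concordant string links. Thus $v(L)=v(L')$ by (Z2).

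Conversely, regard $v\in\V_m$ as an invariant of framed links. Then $v=w\circ Z$ for some $w$ by (Z1), and $v(\hat\sigma)=w_f(Z(\sigma))$ for some $f$ by (Z2). Since the $Z(\sigma)$ span, $w(\cl(\nu_m\Gamma))=w_f(\Gamma)=w_f(\nu_m\Gamma)$ for every diagram $\Gamma$. Hence $w\circ\cl=w_f$, and $f$ is invariant. Restrict it to $\hT(m)$. Density shows that this restriction is determined by $v$, and (Z2) matches the two filtrations.
\end{proof}

\section{Making one component an axis}\label{S:axis}

In this section $k=m-1$. We write
\[
A=\la\Sigma,x_m\ra=t_{1m}+\dots+t_{km},\qquad \T(m)=\T(k)\oplus\T^+,
\]
where $\T^+$ is spanned by the trees with a leaf $x_m$. Section \ref{S:twolemmas} describes the tangential derivations at a point $A+W$ with $W\in\hT(k)$. In Section \ref{S:proofaxis} we use such points as normal forms.

\subsection{Two lemmas on the term $A$}\label{S:twolemmas}

\begin{lem}\label{L:absorb}
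For $n\ge2$ there is a linear map $\rho\colon\T_n^+\to(\LL_m^{n-1})^m$ that lowers the degree in $x_m$ by one and satisfies $X_{\rho(T)}A=T$.
\end{lem}

\begin{proof}
Choose a basis of $\T_n^+$ consisting of trees. Write each as $T=\la x_m,u\ra$, and write $u=\sum_{i\le m}[a_i,x_i]$ homogeneously in $x_m$. Since $\la x_m,[a_m,x_m]\ra=0$, we may take $\rho(T)=(a_1,\dots,a_k,0)$.
\end{proof}

The Lie algebra $\mathfrak g$ in the next proof is modeled on Milnor's presentation of the nilpotent quotients of a link group \cite{Milnor}.

\begin{lem}\label{L:form}
Let $W\in\hT(k)$ and $R\in\T_n(k)$ with $n\ge2$. Suppose that $X(A+W)\equiv R$ modulo degree $>n$, for a tangential derivation $X$ of $\widehat\LL_m$. Then $R\equiv\{E,W\}$ modulo degree $>n$, for some $E\in\hT(k)$.
\end{lem}

\begin{proof}
Let $D=-D_W$, so that $Dx_i=[x_i,\partial_iW]$ and $DE=\{E,W\}$. Let $Q$ be the quotient of $\fT(k)/\fT_{>n}(k)$ by the image of $D$. Since $D$ kills $\la x_i,x_i\ra$, it suffices to show that $R=0$ in $Q$.

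Form the semidirect product $\mathfrak g=\widehat\LL_k\rtimes\Q d$ with $[d,u]=Du$. We will extend the $Q$-valued form $\la\ ,\ \ra$ on $\widehat\LL_k$ to an invariant symmetric form on $\mathfrak g$. Put $\omega(u,v)=\la Du,v\ra\in Q$. Then
\[
\omega(u,v)+\omega(v,u)=D\la u,v\ra=0,\qquad
\sum_{\mathrm{cyclic}}\omega(u,[v,w])=D\la u,[v,w]\ra=0 .
\]
So $\omega$ is a $2$-cocycle. A free Lie algebra has no second cohomology, so there is a linear map $\phi\colon\LL_k\to Q$ with $\phi(x_i)=0$ and $\phi([u,v])=\omega(u,v)$. It vanishes in length greater than $n$, and thus extends to $\widehat\LL_k$. Furthermore $\phi\circ D=0$, because
\[
\phi(D[u,v])=D\la Du,v\ra=0,\qquad
\phi(Dx_i)=\la[x_i,\partial_iW],\partial_iW\ra=0 .
\]
Set $\la d,u\ra=\phi(u)$ and $\la d,d\ra=0$. Invariance for three arguments of which one is $d$ follows from $\phi([u,v])=\omega(u,v)=-\omega(v,u)$. When two of them are $d$, it follows from $\phi\circ D=0$.

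Map $\LL_m$ to $\mathfrak g$ by $x_m\mapsto d$. With the extended form this gives a linear map $\pi\colon\T(m)\to Q$. It is the projection on $\T(k)$, and it kills trees of degree greater than $n$. For $P=A+W$, the elements $[x_i,\partial_iP]$ map to $[x_i,d+\partial_iW]=0$ if $i<m$, and to $[d,\Sigma]=0$ if $i=m$. By \eqref{eq:action}, $\pi(R)=\pi(XP)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T:axis} (reduction to conjugation invariants)}\label{S:proofaxis}

Let $U\subset\hT(m)$ be the affine subspace where $s_{1m}=\dots=s_{km}=1$.

\begin{prop}\label{P:normal}
Work modulo degree $>n$.
\begin{itemize}
\item[(a)] There is a polynomial map $F\mapsto W(F)$ from $U$ to $\T_{\le n}(k)$ such that $A+W(F)\in G_mF$ and $W(A+W')=W'$.
\item[(b)] $A+W$ and $A+W'$ lie in the same $G_m$-orbit if and only if $W$ and $W'$ lie in the same $K_k$-orbit.
\end{itemize}
\end{prop}

\begin{proof}
(a) Write $F_1=A+W_1$, and let a superscript $+$ denote the component in $\T^+$. Suppose that $F_i^+=0$ for $2\le i<j$. The endomorphism
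\[
T\longmapsto(X_{\rho(T)}F_1)^+=T+(X_{\rho(T)}W_1)^+
\]
of $\T_j^+$ is the identity plus a map that lowers the degree in $x_m$. It is therefore invertible, and its inverse is polynomial in $W_1$. Let $T$ be the preimage of $-F_j^+$. Applying $\exp X_{\rho(T)}$ removes $F_j^+$ and leaves lower degrees unchanged. Do this for $j=2,\dots,n$. If $F=A+W'$, every $T$ is zero.

(b) The group $K_k$, extended to fix $x_m$, lies in $G_m$ and fixes $A$. This gives one implication. For the other, suppose that $e^X(A+W)=A+W'$, so that $W_1=W_1'$. Assume that $R=W'-W$ has no terms of degree less than $j$, where $2\le j\le n$. By \eqref{eq:log}, $X(A+W)\equiv R_j$ modulo degree $>j$. Lemma \ref{L:form} gives $E$ with $D_EW\equiv R_j$, and then $e^{D_E}W\equiv W'$ modulo degree $>j$. Replace $W$ by $e^{D_E}W$ and continue.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:axis}]
By Proposition \ref{P:normal}, restriction to the points $A+W$ is an isomorphism from the $G_m$-invariant polynomials in $F_{\le n}$ on $U$ to $\CC_k^n$. Its inverse is composition with $F\mapsto W(F)$.

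On the open set where all $s_{im}$ are nonzero, the substitution $x_i\mapsto x_i/s_{im}$ for $i<m$ carries $F$ into $U$. This identifies the open set with $(\Q^\times)^k\times U$. Rescaling the generators normalizes $G_m$, so the orbits become the sets $\{s\}\times G_mF$. Since the $s_{im}$ are invariant, the invariant regular functions on the open set form the localization of $\V_m^n$ in the statement.
\end{proof}

\subsection{Brunnian and algebraically split links}

\begin{proof}[Proof of Corollary \ref{C:split}]
Let $f$ be the polynomial corresponding to $v$.

(a) Deleting the last strand sets $x_m=0$, so by (Z2) the hypothesis says that $F|_{x_m=0}=0$. This condition is preserved by $G_m$ and by rescaling. If all $s_{im}\ne0$, the normal form therefore has $W=0$, and $f(F)=f(F_1)$. This polynomial identity extends to all $F$ with $F|_{x_m=0}=0$.

(b) The group $G_3$ acts linearly and is normalized by rescalings. So we may assume that $f\neq0$ is homogeneous of degree $q>0$, and that each of its monomials involves $w_i$ leaves labeled $x_i$. By Proposition \ref{P:normal}(a) and rescaling, $f$ is nonzero at some point $s_{13}t_{13}+s_{23}t_{23}+W$. Hence it has a monomial in which each leaf $x_3$ lies on its own strut, and $w_3\le q$. If $w_3=q$, that monomial consists of struts, and $w_1+w_2+w_3=2q$. Otherwise $w_1+w_2+w_3<3q$, since $w_1,w_2\le q$ by symmetry. In both cases every monomial of $f$ contains a strut. So $f$ vanishes when $F_1=0$.
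\end{proof}

\section{Centralizers and the number of invariants}\label{S:count}

To find the size of a generic adjoint orbit we need the following result. Let $H=\la[x_1,x_2],[x_1,x_2]\ra$. By \eqref{eq:orr}, $\T_2(2)=0$ and $\T_3(2)=\Q H$.

\begin{thm}\label{T:central}
\
\begin{itemize}
\item[(a)] Let $k=m-1\ge3$, and let $W_1=\sum_{i<j}c_{ij}t_{ij}$ satisfy \eqref{eq:gen1} and \eqref{eq:gen2}. The centralizer of $W_1$ in $\T(k)$ has basis $C,W_1$.
\item[(b)] The centralizer of $H$ in $\T(2)$ has basis $C,H$.
\end{itemize}
\end{thm}

Part (a) is proved in Sections \ref{S:three} and \ref{S:many}, and part (b) in Section \ref{S:two}. Both centralizers are graded, so we consider homogeneous elements.

\subsection{Three labels}\label{S:three}

Let $\mathfrak s$ be the Lie algebra with generators $a_1,a_2,b_1,b_2$ and relations
\begin{equation}\label{eq:sd}
[a_1,b_1]=0,\qquad [a_2,b_2]=0,\qquad [a_1,b_2]+[a_2,b_1]=0 .
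\end{equation}
It is a split form of the self-dual Yang--Mills algebra of Connes and Dubois-Violette \cite{CDV}. It is graded by the degrees in the $a$'s and in the $b$'s, and it has an automorphism exchanging $a_i$ and $b_i$.

\begin{lem}\label{L:sd}
If $u_1,u_2\in\mathfrak s$ have total degree $n\ge2$ and $[a_1,u_1]+[a_2,u_2]=0$, then $u_1$ and $u_2$ have degree zero in the $b$'s.
\end{lem}

\begin{proof}
The relations are linear in the $b$'s. So $\mathfrak s$ is the semidirect product of the free Lie algebra $\mathfrak a$ on $a_1,a_2$ with the free Lie algebra on an $\mathfrak a$-module $V$. This module is generated by $b_1,b_2$, with relations $a_1b_1=a_2b_2=0$ and $a_1b_2=-a_2b_1$. Call the last element $e$. As a vector space $V=B\oplus V'$, where $B$ is spanned by $b_1,b_2$ and $V'$ is the submodule generated by $e$. The module $V'$ is free of rank one, since it is the quotient of the free module on the four elements $a_ib_j$ by three members of a basis.

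We may assume that $u_1,u_2$ are bihomogeneous, of degree $j\ge1$ in the $b$'s, and we must show that they vanish. They lie in $V^{\otimes j}$. The submodule of $V^{\otimes j}$ of positive degree in the $a$'s has a finite filtration whose quotients are sums of modules $(V')^{\otimes i}$ with $i\ge1$. These are free, because over an enveloping algebra the tensor product of a free module with any module is free. In a free module, $a_1u_1+a_2u_2=0$ forces $u_1=u_2=0$, and this property passes to extensions.

It remains to treat $u_1,u_2\in B^{\otimes j}$, where $j=n\ge2$. Put $\xi=b_1\otimes u_1+b_2\otimes u_2$, and number its tensor factors $0,\dots,j$. Consider the terms of $a_1u_1+a_2u_2$ with $e$ in position $t$. They give the contraction of factors $0$ and $t$ of $\xi$ by a nonzero alternating form on the plane $B$. Their vanishing means that $\xi$ is symmetric in those two factors. This holds for every $t$, so $u_1$ and $u_2$ are symmetric tensors. A Lie element of length at least $2$ has zero symmetrization, so $u_1=u_2=0$.
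\end{proof}

\begin{lem}\label{L:three}
Let $k=3$, with $c_{12},c_{13},c_{23}$ distinct. If $E\in\T_n(3)$, $n\ge2$, and $\{W_1,E\}=0$, then $E=0$.
\end{lem}

\begin{proof}
Put $\alpha=c_{12}-c_{23}$ and $\beta=c_{13}-c_{23}$. These are nonzero and distinct. The derivation $D=D_{W_1}-\ad(c_{23}\Sigma+\beta x_1)$ also kills $E$, and
\[
Dx_1=[\alpha x_2+\beta x_3,x_1],\qquad Dx_2=(\alpha-\beta)[x_1,x_2],\qquad Dx_3=0 .
\]
In the new basis of generators
\[
p=\beta(\alpha-\beta)x_3,\qquad q=(\alpha-\beta)x_1+\alpha x_2+\beta x_3,\qquad r=x_1,
\]
it takes a form of Nahm's equations:
\[
Dp=0,\qquad Dq=[p,r],\qquad Dr=[q,r].
\]
Write $E_q,E_r$ for the derivatives of $E$ with respect to $q,r$ in this basis. We claim that
\begin{equation}\label{eq:linearized}
DE_q+[r,E_r]=0,\qquad DE_r-[p,E_q]-[q,E_r]=0 .
\end{equation}
To see this, adjoin a letter $w$ with $Dw=0$. Let $Y$ be the derivation that sends $q$ to $w$ and the other generators to $0$. The commutator $[Y,D]$ sends $r$ to $[w,r]$ and kills $p$ and $q$. So
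\[
0=YDE=D\la w,E_q\ra+\la[w,r],E_r\ra=\la w,\,DE_q+[r,E_r]\ra ,
\]
and rooting at $w$ gives the first equation. If $Y$ instead sends $r$ to $w$, then $[Y,D]$ sends $q$ to $[p,w]$ and $r$ to $[q,w]$. This gives the second equation.

Form $\LL_3\rtimes\Q d$ with $[d,u]=Du$. In the generators
\[
a_1=d,\qquad a_2=r,\qquad b_1=p,\qquad b_2=q-d,
\]
its three defining relations are \eqref{eq:sd}, so it is $\mathfrak s$. Equations \eqref{eq:linearized} become
\[
[a_1,E_q]+[a_2,E_r]=0,\qquad [b_1,E_q]+[b_2,E_r]=0 .
\]
By Lemma \ref{L:sd} and the symmetry of $\mathfrak s$, the elements $E_q,E_r$ have degree zero both in the $a$'s and in the $b$'s. Hence they vanish. Then $E$ involves only $p$, so $E=0$.
\end{proof}

\subsection{Three or more labels}\label{S:many}

We send $\la a,b\ra$ to the class of $ab$ in the span of cyclic associative words. This commutes with derivations. It is injective, because the cyclic derivatives of the image of $E$ are the $\partial_iE$.

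We encode cyclic words by polynomials, a device familiar from the work of Ihara and Ecalle. Fix a letter $z$. For letters $y_1,\dots,y_\ell$ other than $z$, record $y_1z^{e_1}\cdots y_\ell z^{e_\ell}$ as the monomial $z_1^{e_1}\cdots z_\ell^{e_\ell}$, indexed by $(y_1,\dots,y_\ell)$. Averaging over rotations identifies a combination of such cyclic words with a rotation-invariant family of polynomials. Replacing $y_t$ by $[z,y_t]$ is multiplication by $z_{t-1}-z_t$, with indices modulo $\ell$.

\begin{proof}[Proof of Theorem \ref{T:central}(a)]
Suppose that $E\ne0$ has degree at least $2$ and that $D_{W_1}E=0$. Let $z=x_k$, and let $E'$ be the part of $E$ of highest degree in $z$. It is killed by the part of $D_{W_1}$ that raises this degree, namely
\[
x_i\longmapsto c_{ik}[z,x_i]\quad(i<k),\qquad z\longmapsto0 .
\]
On the polynomial indexed by $(x_{i_1},\dots,x_{i_\ell})$, this derivation is multiplication by
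\[
\sum_t\bigl(c_{i_{t+1}k}-c_{i_tk}\bigr)z_t .
\]
By \eqref{eq:gen1} this linear form is nonzero unless $i_1=\dots=i_\ell$. So $E$ has a nonzero component involving only $z$ and one other letter. Keep these two letters and a third, and set all remaining letters to zero. This gives a nonzero element that contradicts Lemma \ref{L:three}.

Now let $E=\sum e_{ij}t_{ij}$ commute with $W_1$. The coefficient of $\la x_i,[x_j,x_l]\ra$ in $\{E,W_1\}$ is
\[
\pm\det\begin{pmatrix}e_{ij}&e_{il}&e_{jl}\\ c_{ij}&c_{il}&c_{jl}\\ 1&1&1\end{pmatrix}.
\]
So on the edges of each triangle $ijl$, the number $e$ is an affine function of $c$. After subtracting a combination of $C$ and $W_1$, we have $e_{12}=e_{13}=e_{23}=0$. For $i\ge4$, the triangles $i12$, $i23$, $i31$ give
\[
\frac{e_{i1}}{c_{i1}-c_{12}}=\frac{e_{i2}}{c_{i2}-c_{12}},\qquad
\frac{e_{i2}}{c_{i2}-c_{23}}=\frac{e_{i3}}{c_{i3}-c_{23}},\qquad
\frac{e_{i3}}{c_{i3}-c_{13}}=\frac{e_{i1}}{c_{i1}-c_{13}} .
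\]
By \eqref{eq:gen2}, $e_{i1}=e_{i2}=e_{i3}=0$. The triangles $1ij$ then give $e_{ij}=0$ for $i,j\ge4$. Finally, $C$ and $W_1$ are independent by \eqref{eq:gen1}.
\end{proof}

\subsection{Two labels}\label{S:two}

\begin{proof}[Proof of Theorem \ref{T:central}(b)]
Write $z=x_1$ and $y=x_2$. Suppose that $E\ne0$ has degree at least $2$ and that $D_HE=0$. We must show that $E$ has degree $3$. Let $E'$ be the part of $E$ of highest degree in $z$. Say it has $e$ leaves labeled $z$ and $\ell$ leaves labeled $y$, so that $e,\ell\ge2$.

We have $D_Hy=2[y,[z,[z,y]]]$, which raises the degree in $z$ by two, while $D_Hz$ raises it by one. Hence $E'$ is killed by the derivation $y\mapsto[y,[z,[z,y]]]$, $z\mapsto0$. Let $f(z_1,\dots,z_\ell)$ be the polynomial of $E'$. It is nonzero, rotation-invariant, and homogeneous of degree $e$. The condition on $E'$ reads
\begin{equation}\label{eq:functional}
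\sum_{t\in\Z/(\ell+1)}\bigl((z_{t+1}-z_t)^2-(z_t-z_{t-1})^2\bigr)\,
f(z_0,\dots,\widehat{z_t},\dots,z_\ell)=0 .
\end{equation}
Also $f$ is invariant under simultaneous translation of its variables. Indeed $E'=\la y,u\ra$ with $u$ a Lie element of length at least $2$, and $yu$ is killed by the derivation $z\mapsto1$, $y\mapsto0$ of the free associative algebra.

Let $h$ be the leading coefficient of $f$ as a polynomial in its first variable. The highest possible power of $z_0$ in \eqref{eq:functional} occurs only for $t=1$ and $t=\ell$. Its coefficient gives
\[
h(z_2,\dots,z_\ell)=h(z_1,\dots,z_{\ell-1}).
\]
So $h$ is constant, and we may normalize $f$ by $f(1,0,\dots,0)=1$.

For $0\le j\le\ell-1$, let $g_j(s)=f(1,s,\dots,s,0,\dots,0)$, with $j$ entries equal to $s$. Then $g_0=1$, and $g_{\ell-1}=(1-s)^e$ by translation invariance. For $1\le j\le\ell-1$, substitute $z_0=1$, $z_1=\dots=z_j=s$, and $z_{j+1}=\dots=z_\ell=0$ in \eqref{eq:functional}. The terms $1\le t\le j$ telescope to $(2s-1)g_{j-1}$. The terms $j<t\le\ell$ telescope to $(1-s^2)g_j$. The term $t=0$ is divisible by $s^{e+1}$. Therefore
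\[
\Bigl(\frac{1-2s}{1-s^2}\Bigr)^{\ell-1}\equiv(1-s)^e\pmod{s^{e+1}} .
\]
Take logarithms. The coefficient of $s$ gives $e=2(\ell-1)$. If $e\ge3$, the coefficient of $s^3$ gives $e=8(\ell-1)$, which is a contradiction. So $e=\ell=2$, and $E$ has degree $3$.
\end{proof}

\subsection{Proof of Theorem \ref{T:count} (the number of independent invariants)}

\begin{proof}
Let $k=m-1$. We first construct a cross-section to the generic $K_k$-orbits. If $k\ge3$, put $p=1$ and $W^\flat=W$, and consider those $W\in\hT(k)$ for which $W_1$ satisfies \eqref{eq:gen1} and \eqref{eq:gen2}. If $k=2$, put $p=3$ and $W^\flat=W-W_1$, and consider those $W$ with $W_3\ne0$. In both cases $\{E,W\}=\{E,W^\flat\}$, and $W^\flat$ has lowest term $W_p$. In particular $W_{\le p}$ is $K_k$-invariant.

Fix such a point $W^0$. For $j>p$, choose a complement $Q_j$ to the image of
\[
\delta_j\colon\T_{j-p}(k)\longrightarrow\T_j(k),\qquad E\longmapsto\{E,W_p\},
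\]
at $W=W^0$. Choose also a complement $R_j$ to its kernel there. Let $\Delta(W_p)$ be the product of the polynomials defining the conditions above and the determinants of the maps $R_j\oplus Q_j\to\T_j(k)$, for $p<j\le n$. Then $\Delta(W_p^0)\ne0$. By Theorem \ref{T:central}, the rank of $\delta_j$ is constant where $\Delta\ne0$, so $Q_j$ remains a complement to the image there.

Work modulo degree $>n$, with $n\ge p$. Call $W$ \emph{reduced} if $\Delta(W_p)\ne0$ and $W_j\in Q_j$ for $p<j\le n$. Any $W$ with $\Delta(W_p)\ne0$ can be reduced by applying $e^{D_E}$ with $E\in R_j$, successively for $j=p+1,\dots,n$. The result is polynomial in $W$ and $1/\Delta$, and its part of degree $j$ depends only on $W_{\le j}$.

Each orbit contains only one reduced point. Indeed, suppose that $W$ and $W'=e^{D_E}W$ are reduced and agree in degrees less than $j$, where $p<j\le n$. By \eqref{eq:log},
\[
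\{E,W^\flat\}\equiv W'_j-W_j\quad\text{modulo degree }>j.
\]
Subtracting multiples of $C$ and $W^\flat$ from $E$ does not change the left side. By Theorem \ref{T:central}, we can arrange in this way that either $E=0$, or the lowest term $E_i$ of $E$ satisfies $\{E_i,W_p\}\ne0$. In the second case this bracket is the lowest term of $\{E,W^\flat\}$, so $i+p\ge j$. In both cases $W'_j-W_j$ lies in the image of $\delta_j$. It also lies in $Q_j$, so it is zero.

It follows that
\[
\CC_k^n[\Delta^{-1}]\cong\Q[\T_{\le p}(k)][\Delta^{-1}]\otimes\Q[Q_{p+1}\oplus\dots\oplus Q_n],
\]
where $\Q[\ \cdot\ ]$ denotes polynomial functions. By Theorem \ref{T:axis}, the field of fractions of $\V_m^n$ is purely transcendental. In degree $1$ it has $k+\binom k2=\binom m2$ generators.

If $k\ge3$, Theorem \ref{T:central}(a) says that $\delta_2$ has a $2$-dimensional kernel and that all later $\delta_j$ are injective. So $\dim Q_j=d_j(m)$. If $k=2$, Theorem \ref{T:central}(b) says that $\delta_j=0$ for $4\le j\le6$ and that $\delta_j$ is injective for $j\ge7$. So there are $d_j(3)$ generators in each degree $j\ge2$. In the remaining cases $k=2$, $n\le2$, the action of $K_2$ is trivial and the count is the same. The sums of the $d_j(m)$ telescope to the stated values. This proves (a).

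For (b), let $W_1^0=\sum c_{ij}t_{ij}$ come from the given linking numbers. Clearing denominators gives a polynomial $h$ in the $s_{ij}$, nonzero at the given values, such that
\[
\V_m^n[h^{-1}]\cong\Q[s_{ij}][h^{-1}]\otimes\Q[Q_2\oplus\dots\oplus Q_n].
\]
On the links in question $h$ is a nonzero constant. So the coordinates on $Q_j$ are restrictions of elements of $\V_m^j$, and together they generate the restriction of $\V_m^n$. As functions of $F_{\le n}$ with $F_1$ fixed, they take all values. By the density noted in Section \ref{S:kontsevich}, they are algebraically independent as functions on links.
\end{proof}

\section{Closures of pure braids}\label{S:braids}

Let $\PP_n(m)\subset\T_n(m)$ be the span of the brackets of $n$ struts. By (Z3), it is spanned by the elements $F_n(\tau)$, where $\tau$ is an iterated commutator of $n$ pure braids. Section \ref{S:proofbraids} shows that at a generic point the orbit of $G_m$ supplies all remaining directions. Section \ref{S:examples} contains examples.

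\subsection{Proof of Theorem \ref{T:braids} (closed braids suffice)}\label{S:proofbraids}

We keep the notation $k$, $A$, $\T^+$ of Section \ref{S:axis}. For each $u\in\LL_k^n$ there is an element $\theta(u)\in\PP_n(m)$ with
\begin{equation}\label{eq:theta}
\theta(u)=\la x_m,u\ra+(\text{trees with at least two leaves }x_m).
\end{equation}
This is the leading-term property of braid trees that appears in \cite[Theorem 1.7]{KKV}. It follows by induction from $t_{im}=\la x_m,x_i\ra$, since the bracket of two elements of the form \eqref{eq:theta}, for $u$ and $u'$, has that form for $[u',u]$.

\begin{lem}\label{L:span}
Let $n\ge2$. For all $S$ in a nonempty Zariski open subset of $\T_1(m)$,
\[
\T_n(m)=\PP_n(m)+\{X_aS: a\in(\LL_m^{n-1})^m\}.
\]
\end{lem}

\begin{proof}
The condition is open, so one such $S$ is enough. We use induction on $m$, starting from $\T_n(1)=0$. Let $S'\in\T_1(k)$ satisfy the condition for $k$ labels. Put $S_\epsilon=A+\epsilon S'$, and let $I_\epsilon$ be the right side for $S=S_\epsilon$.

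Let $I$ be the space of values at $\epsilon=0$ of polynomial curves that lie in $I_\epsilon$ for every $\epsilon\ne0$. It suffices to show that $I=\T_n(m)$, since curves through a basis at $\epsilon=0$ remain a basis for all but finitely many $\epsilon$.

Clearly $\PP_n(k)\subset I$. The curves $X_{\rho(T)}S_\epsilon$, with $\rho$ from Lemma \ref{L:absorb}, show that $\T_n^+\subset I$. Now let $a\in(\LL_k^{n-1})^k$, extended by $a_m=0$, and put $u=X_a\Sigma$. Then $X_aA=\la x_m,u\ra$. By \eqref{eq:theta} and Lemma \ref{L:absorb},
\[
\theta(u)=X_aA+X_bA
\]
for some $b$ whose entries have positive degree in $x_m$. For $\epsilon\ne0$ we get
\[
X_aS'+X_bS'=\epsilon^{-1}\bigl(X_{a+b}S_\epsilon-\theta(u)\bigr)\in I_\epsilon .
\]
Since $X_bS'\in\T_n^+$, it follows that $X_aS'\in I$. By the choice of $S'$, these elements and $\PP_n(k)$ span $\T_n(k)$. Hence $I=\T_n(m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:braids}]
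Let $f$ be a $G_m$-invariant polynomial on $\T_{\le n}(m)$ with $f(F(\beta))=0$ for all pure braids $\beta$. Let $S\in\T_1(m)$ have integer coefficients and satisfy Lemma \ref{L:span} in degrees $2,\dots,n$. Such $S$ are Zariski dense, so it is enough to show that $f$ vanishes when $F_1=S$.

Let $Y_j\subset\T_{\le j}(m)$ be the union of the $G_m$-orbits of the points $F_{\le j}(\beta)$ with $F_1(\beta)=S$. We claim that $Y_j$ is Zariski dense in $\{F_1=S\}$ for $1\le j\le n$. This holds for $j=1$, since pure braids realize all linking numbers.

For $j\ge2$, (Z3) shows that $Y_j$ contains all points
\[
F_{\le j}(\beta)+F_j(\tau)+X_aS ,
\]
where $\tau$ is a product of iterated commutators of length $j$ and $a\in(\LL_m^{j-1})^m$. The elements $F_j(\tau)+X_aS$ form an additive subgroup, which spans $\T_j(m)$ by Lemma \ref{L:span}. So the closure of $Y_j$ contains the whole fiber over $F_{\le j-1}(\beta)$. This closure is $G_m$-invariant, so it contains the whole fiber over every point of $Y_{j-1}$. The claim follows by induction. Since $f$ vanishes on $Y_n$, the proof is complete.
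\end{proof}

\subsection{Examples and a question}\label{S:examples}

\begin{example}
The first values of $d_n(m)$ are as follows.
\[
\begin{array}{c|rrrrrrr}
n&1&2&3&4&5&6&7\\ \hline
m=3&3&0&1&0&3&0&6\\
m=4&6&0&5&0&22&8&90\\
m=5&10&0&16&16&110&194&860\\
m=6&15&2&40&76&414&1200&5310
\end{array}
\]
The column $n=2$ counts new polynomials in linking numbers and triple linking numbers, which are link homotopy invariants. It vanishes for $m\le5$, as it must by \cite{MT}. It is positive for $m=6$, as it must be by \cite{Lin}.
\end{example}

\begin{example}
Let $m=3$. Write $s_1=s_{23}$, $s_2=s_{13}$, $s_3=s_{12}$ and $y_1=[x_2,x_3]$, $y_2=[x_3,x_1]$, $y_3=[x_1,x_2]$. Put
\[
F_2=\mu\la x_1,y_1\ra,\qquad F_3=\sum_{i\le j}b_{ij}\la y_i,y_j\ra .
\]
Suppose first that $s_1=s_2=1$. The exponential of the derivation $x_1\mapsto\mu[x_2,x_1]$ removes $F_2$ and adds $-\frac12\mu^2\la y_1,y_3\ra$ to $F_3$. The next step of Proposition \ref{P:normal} replaces $y_1$ and $y_2$ by $s_3y_3$, leaving a multiple of $H$. After undoing the rescaling and clearing denominators, its coefficient is
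\[
(s_1s_2s_3)^2\sum_{i\le j}\frac{b_{ij}}{s_is_j}-\frac12\,s_1s_2s_3\,\mu^2 .
\]
This is the invariant counted by $d_3(3)=1$, and it has order $7$. It resembles Akhmet'ev's higher helicity invariant of three-component links \cite{Akh}, though we have not compared the two precisely.
\end{example}

Our normal form requires nonzero linking numbers, and the count of leaves that proves Corollary \ref{C:split}(b) does not extend to four components. We leave the following open.

\begin{question}
For $m\ge4$, is some element of $\V_m$ nonconstant on links whose linking numbers all vanish?
\end{question}

\end{document}
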